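\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\sse}{\subseteq}
\newcommand{\es}{\varnothing}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\scr}[1]{\mathcal{#1}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title{On diagonal conditions and the weak Lindel\"of degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We adapt a closing-off argument of Bella and Carlson to spaces with a zero-set diagonal. Theorem~\ref{main} shows that such a space $X$ satisfies $|X|\leq 2^{wL(X)}$ if it has a $\pi$-base whose members have density at most $2^{wL(X)}$. Nothing is assumed about character or tightness.

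Three zero-dimensional ZFC examples show that this theorem is sharp. (1) There is a space with a zero-set diagonal and no rank 2 diagonal. This gives a negative answer to Bella's 1987 question whether a regular $G_\delta$-diagonal implies a rank 2 diagonal. (2) For every infinite $\kappa$ there is a space $Y$ with a regular $G_\delta$-diagonal, $wL(Y)\leq\kappa$ and $|Y|=2^{2^\kappa}$, so Gotchev's bound for such spaces is attained. A variant answers a question of Basile, Bella, and Ridderbos on strong rank 2 diagonals. (3) There is a weakly Lindel\"of space of cardinality $2^{\cont}$ with a zero-set diagonal.
\end{abstract}

\maketitle

\section{Introduction.}

A space $X$ has a \emph{regular $G_\delta$-diagonal} if its diagonal $\Delta_X$ is the intersection of countably many of its closed neighborhoods in $X^2$. It has a \emph{zero-set diagonal} if $\Delta_X=f^{-1}(0)$ for a continuous $f:X^2\to[0,1]$. It has a \emph{rank $m$ diagonal} if there are open covers $\scr{U}_n$, $n<\omega$, with $\bigcap_nSt^m(x,\scr{U}_n)=\{x\}$ for all $x$, and a \emph{strong} rank $m$ diagonal if this can be arranged with the closures of these stars. A zero-set diagonal is a regular $G_\delta$-diagonal, as is a strong rank 2 diagonal. In 1987 Bella~\cite{Bel87} proved that a c.c.c.\ space with a rank 2 diagonal has cardinality at most $\cont$, and asked whether every space with a regular $G_\delta$-diagonal has a rank 2 diagonal. Buzyakova~\cite{Buz06} later obtained the bound $\cont$ for c.c.c.\ spaces with a regular $G_\delta$-diagonal by another route. Bella's question was repeated in \cite{AB06}, \cite{BBR} and~\cite{Got19}, and is listed as open in~\cite{Car24}.

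Much of the later work replaces cellularity by the \emph{weak Lindel\"of degree} $wL(X)$, the least infinite $\kappa$ such that each open cover of $X$ has a subfamily of size at most $\kappa$ with dense union. Basile, Bella, and Ridderbos~\cite{BBR} proved $|X|\leq wL(X)^\omega$ for spaces with a rank 3 diagonal and for Baire spaces with a rank 2 diagonal, and asked whether this holds for strong rank 2 diagonals. For these, Carlson~\cite{Car24} proved $|X|\leq 2^{wL(X)}$. Related questions on rank 2 diagonals were settled by Bella and Spadaro~\cite{BS}. For a space with a regular $G_\delta$-diagonal, Gotchev~\cite{Got19} obtained $|X|\leq wL(X)^{\chi(X)}$ and, with no reference to the character, $|X|\leq 2^{2^{wL(X)}}$. We know of no earlier example showing that the second exponential is needed.

In \S2 we bring to this setting an idea of Bella and Carlson~\cite[Theorem 2.1]{BC}. They close off by adding whole members of a $\pi$-base rather than points. The resulting closed set is then regular-closed, and so inherits the weak Lindel\"of degree. Their argument needs bounds on tightness and on the character of the members of a compact cover. We show in Theorem~\ref{main} that a zero-set diagonal can take the place of both: if $X$ also has a $\pi$-base of sets of density at most $2^{wL(X)}$, then $|X|\leq 2^{wL(X)}$.

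The rest of the paper shows, by direct constructions, that no part of this theorem can be improved. Theorem~\ref{bella} gives a space with a zero-set diagonal and a dense set of isolated points whose cardinality exceeds $d(X)^\omega$. So the bound cannot be lowered to $wL(X)^\omega$. This space has no rank 2 diagonal, and thus answers Bella's question in the negative.

Corollary~\ref{sharp} shows that the zero-set diagonal cannot be weakened to a regular $G_\delta$-diagonal, and that Gotchev's bound $2^{2^{wL(X)}}$ is attained. The same construction answers the question from~\cite{BBR} on strong rank 2 diagonals.

In \S3 we show that the hypothesis on the $\pi$-base cannot be dropped. Theorem~\ref{large} gives a weakly Lindel\"of space with a zero-set diagonal and $2^\cont$ points, the largest number allowed by Gotchev's theorem.

Undefined terms are used as in \cite{Eng} and~\cite{Juh}. We write $\omega^*$ for the set of free ultrafilters on $\omega$. \emph{Spaces are Hausdorff, and all results are theorems of ZFC.}

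\section{A closing-off argument for zero-set diagonals.}

Our first aim is Theorem~\ref{main}. The lemma below supplies a substitute for small neighborhood bases. Its use of boxes follows Buzyakova's treatment of c.c.c.\ spaces in~\cite{Buz06}. The device of distinguishing $x$ from $y$ by comparing $f(x,v)$ with $f(y,v)$ is familiar from the submetrizability theorems in \cite{Mar75}, \cite{Buz05} and~\cite{BBR}.

\begin{lemma}\label{boxes}
Let $wL(X)\leq\kappa$, and let $f:X^2\to[0,1]$ be continuous with $f^{-1}(0)=\Delta_X$. One can choose open neighborhoods $U(x,s)$ of $x$, for $x\in X$ and $s\in[\kappa]^{<\omega}$, with the following property. Whenever $x\neq y$, there are $s\in[\kappa]^{<\omega}$, $\varepsilon>0$ and a non-empty open set $V$ such that
\begin{equation}\label{gap}
f\geq 2\varepsilon\text{ on }U(x,s)\times V\quad\text{and}\quad f\leq\varepsilon\text{ on }U(y,s)\times V.
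\end{equation}
In particular, $U(x,s)\cap U(y,s)=\es$.
\end{lemma}

\begin{proof}
Fix $x\in X$ and $n\geq 1$. By continuity, $X$ is covered by open sets $G$ for which there is an open set $U_G\ni x$ such that any two values of $f$ on $U_G\times G$ differ by less than $1/n$. Choose a family $\scr{G}(x,n)$ of at most $\kappa$ such sets with dense union. Choose also an open set $O(x,n)\ni x$ with $f<1/n$ on $O(x,n)^2$. List the sets $O(x,n)$ and $U_G$, for all $n\geq 1$ and $G\in\scr{G}(x,n)$, as $\{U_\xi(x):\xi<\kappa\}$. Put $U(x,s)=\bigcap_{\xi\in s}U_\xi(x)$, with $U(x,\es)=X$.

Let $x\neq y$, and take $n$ with $f(x,y)>3/n$. The open set $H=\{v\in O(y,n):f(x,v)>3/n\}$ contains $y$, so it meets some $G\in\scr{G}(x,n)$. Put $V=G\cap H$. Then $f>2/n$ on $U_G\times V$ and $f<1/n$ on $O(y,n)\times V$. If $U_G=U_\xi(x)$ and $O(y,n)=U_\eta(y)$, then \eqref{gap} holds with $s=\{\xi,\eta\}$ and $\varepsilon=1/n$.
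\end{proof}

With these neighborhoods fixed, for $A\sse X$ we define
$$A^*=\{x\in X:U(x,s)\cap A\neq\es\text{ for all }s\in[\kappa]^{<\omega}\}.$$

\begin{lemma}\label{star}
For every $A\sse X$ we have $clA\sse A^*$ and $|A^*|\leq|A|^\kappa$. If $\{A_\alpha:\alpha<\kappa^+\}$ is an increasing chain, then $\left(\bigcup_\alpha A_\alpha\right)^*=\bigcup_\alpha A_\alpha^*$.
\end{lemma}

\begin{proof}
The inclusion $clA\sse A^*$ is clear. For $x\in A^*$ choose a point of $U(x,s)\cap A$ for each $s$. By Lemma~\ref{boxes}, distinct points give distinct functions from $[\kappa]^{<\omega}$ to $A$, so $|A^*|\leq|A|^\kappa$. If $A=\bigcup_\alpha A_\alpha$, then the points chosen for $x$ all lie in a single $A_\alpha$, and so $x\in A_\alpha^*$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a space with a zero-set diagonal, and let $wL(X)\leq\kappa$. If $X$ has a $\pi$-base $\scr{B}$ such that $d(B)\leq 2^\kappa$ for all $B\in\scr{B}$, then $|X|\leq 2^\kappa$.
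\end{theorem}

\begin{proof}
Fix $f$ and the sets $U(x,s)$ as in Lemma~\ref{boxes}. By Lemma~\ref{star}, $|B|\leq 2^\kappa$ for all $B\in\scr{B}$. For $x,y\in X$ and $n\geq 1$, fix open sets $P(x,y,n)\ni x$ and $Q(x,y,n)\ni y$ on whose product $f$ differs from $f(x,y)$ by less than $1/n$. For $A\sse X$, let $\scr{W}(A)$ consist of all the sets $P(x,y,n)$ and $Q(x,y,n)$ with $x,y\in A$ and $n\geq 1$.

We construct an increasing chain $\{A_\alpha:\alpha<\kappa^+\}$ of open sets such that
\begin{enumerate}
\item $|A_\alpha|\leq 2^\kappa$, and
\item if $\scr{V}\in[\scr{W}(A_\alpha^*)]^{\leq\kappa}$ and $\bigcup\scr{V}$ is not dense in $X$, then $A_{\alpha+1}\not\sse cl\left(\bigcup\scr{V}\right)$.
\end{enumerate}
Start with any member of $\scr{B}$, and take unions at limit stages. Given $A_\alpha$, we have $|A_\alpha^*|\leq 2^\kappa$, so there are at most $2^\kappa$ families $\scr{V}$ as in (2). For each of them choose a member of $\scr{B}$ disjoint from $cl\left(\bigcup\scr{V}\right)$, and add all these sets to $A_\alpha$ to obtain $A_{\alpha+1}$.

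Put $A=\bigcup_\alpha A_\alpha$ and $F=clA$. By Lemma~\ref{star}, $F\sse\bigcup_\alpha A_\alpha^*$, and so $|F|\leq 2^\kappa$.

We claim that for every non-empty open set $Z\sse X$ there is a point $a(Z)\in F$ such that each member of $\scr{W}(F)$ containing $a(Z)$ meets $Z$. Otherwise the members of $\scr{W}(F)$ that miss $Z$ cover $F$. Together with $X\setminus F$ they cover $X$, so at most $\kappa$ of these sets have dense union. Since $A$ is open and misses $X\setminus F$, we obtain $\scr{V}\in[\scr{W}(F)]^{\leq\kappa}$ with
$$A\sse cl\left(\bigcup\scr{V}\right)\quad\text{and}\quad Z\cap\bigcup\scr{V}=\es.$$
But $\scr{V}\sse\scr{W}(A_\alpha^*)$ for some $\alpha<\kappa^+$, which contradicts (2). This proves the claim.

If $Z$ and $Z'$ are non-empty open sets, then for each $n$ the set $P(a(Z),a(Z'),n)$ meets $Z$ and the set $Q(a(Z),a(Z'),n)$ meets $Z'$. Hence
\begin{equation}\label{transfer}
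f(a(Z),a(Z'))\in cl\,f[Z\times Z'].
\end{equation}
For $x\in X$ define $\phi_x:[\kappa]^{<\omega}\to F$ by $\phi_x(s)=a(U(x,s))$. Let $x\neq y$, and take $s$, $\varepsilon$ and $V$ as in~\eqref{gap}. By~\eqref{transfer},
$$f(\phi_x(s),a(V))\geq 2\varepsilon\quad\text{and}\quad f(\phi_y(s),a(V))\leq\varepsilon.$$
Thus $\phi_x\neq\phi_y$. It follows that $|X|\leq|F|^\kappa\leq 2^\kappa$.
\end{proof}

In contrast with~\cite{BC}, we do not show that the set produced by closing off is dense. It is enough that $F$ contains, for each open set $Z$, a point $a(Z)$ that behaves toward $f$ like a point of $Z$.

\begin{corollary}\label{classes}
Let $X$ have a zero-set diagonal. Then $|X|\leq 2^{wL(X)}$ in each of the following cases:
\begin{itemize}
\item[(a)] the points having a neighborhood that is c.c.c.\ or has countable extent are dense in $X$;
\item[(b)] $X$ is a Baire space;
\item[(c)] $X$ is normal.
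\end{itemize}
\end{corollary}

\begin{proof}
(a) A space with a regular $G_\delta$-diagonal has cardinality at most $\cont$ if it is c.c.c.~\cite{Buz06} or has countable extent~\cite{GW77}. So the non-empty open sets of cardinality at most $\cont$ form a $\pi$-base, and Theorem~\ref{main} applies.

(b) A Baire space with a $G_\delta$-diagonal has density at most $wL(X)^\omega$, by Lemma 4.6 in~\cite{BBR}. So we may take $\scr{B}$ to consist of all non-empty open sets.

(c) Repeat the proof of Theorem~\ref{main} with singletons in place of the members of $\scr{B}$. The openness of $A$ was used only to find $\scr{V}$. Now normality gives an open set $G\supseteq F$ whose closure is covered by the members of $\scr{W}(F)$ that miss $Z$, and we obtain $\scr{V}$ by using $X\setminus clG$ in place of $X\setminus F$.
\end{proof}

We turn to the sharpness of Theorem~\ref{main}. The first example answers Bella's question. Its neighborhoods are modeled on those of the Pixley--Roy topology.

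\begin{theorem}\label{bella}
There is a zero-dimensional space $X$ of cardinality $2^\cont$ that has a zero-set diagonal and a dense set of $\cont$ isolated points. This space has a regular $G_\delta$-diagonal but no rank 2 diagonal.
\end{theorem}

\begin{proof}
Let $Z$ be the Cantor cube $\{0,1\}^\cont$, and let $\scr{C}$ be the family of its non-empty clopen subsets, so that $|\scr{C}|=\cont$. Put $X=Z\cup(\scr{C}\times\omega)$. The points of $\scr{C}\times\omega$ are isolated, and the basic neighborhoods of $z\in Z$ are
$$N(z,G,m)=\{z\}\cup\{(C,k)\in\scr{C}\times\omega:z\in C\sse G,\ k\geq m\},$$
where $z\in G\in\scr{C}$ and $m<\omega$. Their intersection is $\{z\}$. Each of them is closed, since it misses $N(z',G',0)$ whenever $z\notin G'$. So $X$ is zero-dimensional and Hausdorff. As $(G,m)\in N(z,G,m)$, the isolated points are dense.

Put $\sigma(z)=\{z\}$ and $h(z)=\infty$ for $z\in Z$, and put $\sigma(C,k)=C$ and $h(C,k)=k$. Every $x\in N(z,G,m)$ satisfies $z\in\sigma(x)\sse G$ and $h(x)\geq m$. Define
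$$W_n=\Delta_X\cup\{(x,y):\sigma(x)\cap\sigma(y)\neq\es,\ h(x)\geq n,\ h(y)\geq n\}.$$
Then $\bigcap_nW_n=\Delta_X$. We check that $W_n$ is clopen. By symmetry, it suffices to consider pairs whose first coordinate is a point $z\in Z$.
\begin{itemize}
\item At $(z,z)$, we have $N(z,Z,n)^2\sse W_n$.
\item At $(z,z')$ with $z'\in Z\setminus\{z\}$, choose disjoint clopen sets $G\ni z$ and $G'\ni z'$. Then $N(z,G,0)\times N(z',G',0)$ misses $W_n$.
\item At $(z,(C,k))$, choose $m>\max\{k,n\}$, and let $G$ be whichever of $C$ and $Z\setminus C$ contains $z$. Then $N(z,G,m)\times\{(C,k)\}$ is contained in $W_n$ if $z\in C$ and $k\geq n$, and misses $W_n$ otherwise.
\end{itemize}
Thus $\Delta_X$ is a countable intersection of clopen sets, and hence a zero-set.

Finally, a space with a rank 2 diagonal has cardinality at most $d(X)^\omega$ (see Proposition 4.3 in~\cite{BBR}). We recall the argument in the present case. Suppose that the covers $\scr{U}_n$ witness rank 2, and choose an isolated point $e_n(x)\in St(x,\scr{U}_n)$ for all $x$ and $n$. If $x\neq y$, then $St(x,\scr{U}_n)\cap St(y,\scr{U}_n)=\es$ for some $n$, so $e_n(x)\neq e_n(y)$. This gives $2^\cont=|X|\leq\cont^\omega=\cont$, a contradiction.
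\end{proof}

This space satisfies the hypotheses of Theorem~\ref{main} with $\kappa=\cont$, and $|X|=2^\cont>wL(X)^\omega$. So the bound in that theorem is attained, and cannot be replaced by $wL(X)^\omega$.

The next construction modifies Example 2.4 of Bell, Ginsburg, and Woods~\cite{BGW}, which is also described in~\cite{BC}. There, many copies of the rationals accumulate at a countable set. We replace each copy by a tree with the well-known topology determined by an ultrafilter, and we let the ultrafilter vary from copy to copy.

Fix an infinite cardinal $\kappa$. Put $I=\kappa\times\omega$ and $I_n=\kappa\times(\omega\setminus n)$. Let $J$ be an infinite set, and for each $j\in J$ let $u_j$ be an ultrafilter on $I$ that contains every $I_n$. Let $T=I^{<\omega}$, and let $A$ be the set of eventually constant sequences in $I^\omega$. Thus $|T|=|A|=\kappa$. Put $Y=(T\times J)\cup A$ and $Y_j=T\times\{j\}$, and for $t\in T$ put
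$$C(t)=\{(s,j)\in T\times J:t\sse s\}\cup\{a\in A:t\sse a\}.$$
The basic neighborhoods of $(t,j)$ are
$$N(t,j,E)=\{(t,j)\}\cup\bigcup_{i\in E}\left(C(t\cat i)\cap Y_j\right),\qquad E\in u_j.$$
Those of $a\in A$ are the sets $C(a\rest n)\setminus\bigcup_{j\in H}Y_j$, where $n<\omega$ and $H\sse J$ is finite.

\begin{theorem}\label{sheets}
The space $Y$ is zero-dimensional, satisfies $wL(Y)\leq\kappa$, has a $\pi$-base of sets of cardinality $\kappa$, and has a rank 2 diagonal. Moreover:
\begin{itemize}
\item[(a)] if the $u_j$ are pairwise distinct, then $Y$ has a regular $G_\delta$-diagonal;
\item[(b)] if there are sets $E_j\in u_j$ with $E_j\notin u_{j'}$ for all $j'\neq j$, then $Y$ has a strong rank 2 diagonal.
\end{itemize}
\end{theorem}

\begin{proof}
Each $Y_j$ is clopen. So is each $C(t)$: if $s\subsetneq t$, then $N(s,j,E)$ misses $C(t)$ as soon as $t(|s|)\notin E$, and the other cases are immediate. It follows that all basic neighborhoods are clopen. The sets $C(t)$ and $Y_j$ separate points, so $Y$ is zero-dimensional and Hausdorff. The sets $C(t)\cap Y_j$ form a $\pi$-base, and each has cardinality $\kappa$.

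Given an open cover of $Y$, choose for each $a\in A$ a member containing a basic neighborhood $C(a\rest n_a)\setminus\bigcup_{j\in H_a}Y_j$. The set $H=\bigcup_{a\in A}H_a$ has cardinality at most $\kappa$, so $\kappa$ further members cover $\bigcup_{j\in H}Y_j$. If $j\notin H$ and $t\in T$, take $a\in A$ extending $t$. For large $m$, the point $(a\rest m,j)$ lies in $C(t)\cap Y_j$ and in the member chosen for $a$. So the chosen sets have dense union, and $wL(Y)\leq\kappa$.

In case (b) use the given sets $E_j$, and otherwise put $E_j=I$. Let
$$\scr{U}_n=\{C(a\rest n):a\in A\}\cup\{N(t,j,E_j\cap I_n):t\in T,\ j\in J\}.$$
Fix $t\in T$, and let $n>|t|$ be so large that no term of $t$ belongs to $I_n$. If $s\subsetneq t$, then $N(s,j,E_j\cap I_n)$ misses $C(t)$. Therefore every member of $\scr{U}_n$ that meets $C(t)$ is of one of two kinds:
\begin{itemize}
\item[(i)] it is contained in $C(t\cat i)$ for a single $i\in I$, or
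\item[(ii)] it equals $N(t,j,E_j\cap I_n)$ for some $j\in J$.
\end{itemize}
In particular, each member of $\scr{U}_n$ is contained in $C(t)$ or disjoint from it. So for a pair of points separated by some $C(t)$, all the conditions verified below hold trivially. The only other pairs have the form $x=(t,j)$, $x'=(t,j')$ with $j\neq j'$. Fix such a pair, and take $n$ as above.

By (i) and (ii), $St(x,\scr{U}_n)\sse Y_j$ and $St(x',\scr{U}_n)\sse Y_{j'}$. These stars are disjoint, so $Y$ has a rank 2 diagonal.

(a) Choose disjoint sets $E\in u_j$ and $E'\in u_{j'}$. By (i) and (ii), no member of $\scr{U}_n$ meets both $N(t,j,E)$ and $N(t,j',E')$. So $(x,x')$ is not in the closure of $\bigcup\{U\times U:U\in\scr{U}_n\}$, which is a neighborhood of $\Delta_Y$. Hence $Y$ has a regular $G_\delta$-diagonal.

(b) We have $St(x,\scr{U}_n)=N(t,j,E_j\cap I_n)$, and hence
$$St^2(x,\scr{U}_n)\sse\{x\}\cup\bigcup_{i\in E_j}C(t\cat i).$$
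This set misses the neighborhood $N(t,j',I\setminus E_j)$ of $x'$.
\end{proof}

\begin{corollary}\label{sharp}
For every infinite cardinal $\kappa$ there are zero-dimensional spaces $Y$, with $wL(Y)\leq\kappa$ and with a $\pi$-base of sets of cardinality $\kappa$, of each of the following kinds:
\begin{itemize}
\item[(a)] $Y$ has a regular $G_\delta$-diagonal and $|Y|=2^{2^\kappa}$;
\item[(b)] $Y$ has a strong rank 2 diagonal and $|Y|=2^\kappa$;
\item[(c)] $Y$ has a rank 2 diagonal and is as large as we wish.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), let $J$ be the set of all $2^{2^\kappa}$ ultrafilters on $\kappa$, and let $u_j$ extend $\{G\times(\omega\setminus n):G\in j,\ n<\omega\}$. For (b), take an independent family $\{G_j:j<2^\kappa\}$ on $\kappa$ and put $E_j=G_j\times\omega$. Let $u_j$ contain $E_j$, all $I\setminus E_{j'}$ with $j'\neq j$, and all $I_n$. For (c), take $J$ large and all the $u_j$ equal.
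\end{proof}

By (a), Gotchev's bound $2^{2^{wL(X)}}$ is attained, and Theorem~\ref{main} fails for regular $G_\delta$-diagonals, even when the $\pi$-base consists of countable sets. Part (b) with $\kappa=\cont$ gives $|Y|>wL(Y)^\omega$, which answers the first part of Question 4.8 in~\cite{BBR}. Part (c) with $\kappa=\omega$ answers Question 3.8 in~\cite{BCG}, which asks whether a weakly Lindel\"of space with a rank 2 diagonal has at most $2^\cont$ points.

The space of Theorem~\ref{bella} is not c.c.c., so the following case of Bella's question remains.

\begin{question}
Does every c.c.c.\ space with a regular $G_\delta$-diagonal have a rank 2 diagonal?
\end{question}

\section{Spaces without small open sets.}

We now construct a weakly Lindel\"of space with a zero-set diagonal and more than $\cont$ points. By Theorem~\ref{main}, such a space must contain a non-empty open set all of whose non-empty open subsets are large. So we cannot use small pieces like the sets $Y_j$ above, and we branch at every node of the tree instead. Two preliminary lemmas provide the spaces along which we branch.

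Call a one-to-one sequence $(p_n)$ in a compact space \emph{separated} if, for every $M\sse\omega$, the sets $\{p_n:n\in M\}$ and $\{p_n:n\notin M\}$ have disjoint closures. Subsequences of separated sequences are separated. If $(p_n)$ is separated, then $u\mapsto\lim_up_n$ is one-to-one on $\omega^*$, and its values are non-isolated points.

\begin{lemma}\label{compactification}
The discrete space $D$ of cardinality $2^\cont$ has a zero-dimensional compactification $K$ such that
\begin{itemize}
\item[(a)] $|K|=2^\cont$;
\item[(b)] for each $p\in K\setminus D$ there is a $\sigma$-compact set $C$ with $D\sse C\sse K\setminus\{p\}$;
\item[(c)] every one-to-one sequence in $K$ has a separated subsequence.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D$ be the set of all functions from $\cont$ to $\{0,1\}$. For $b\in D$ and $x\in D\setminus\{b\}$, let $\delta_b(x)$ be the least $\alpha$ with $x(\alpha)\neq b(\alpha)$. Fix sets $E_n\sse\cont$, $n<\omega$, that separate the points of $\cont$. Let $\Sigma$ be the $\sigma$-algebra on $\cont$ generated by these sets and the initial segments of $\cont$. Then $|\Sigma|=\cont$, and $\Sigma$ contains all singletons.

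Let $\scr{A}$ be the algebra of subsets of $D$ generated by the sets $\delta_b^{-1}[E]$ with $b\in D$ and $E\in\Sigma$, and let $K$ be its Stone space. Since $\{b\}=D\setminus\delta_b^{-1}[\cont]\in\scr{A}$, we may identify $D$ with a dense set of isolated points of $K$. For $p\in K\setminus\{b\}$ put
$$p_b=\{E\in\Sigma:\delta_b^{-1}[E]\in p\}.$$
The map $p\mapsto p_b$ is continuous from $K\setminus\{b\}$ to the Stone space of $\Sigma$. We need two facts.

\emph{First, for each $p\in K\setminus D$ there is $b\in D$ such that $p_b$ contains no singleton.} Define $b$ by recursion. Given $b\rest\alpha$, the two sets
$$R_\alpha^i=\{x\in D:x\rest\alpha=b\rest\alpha,\ x(\alpha)=i\},\qquad i=0,1,$$
are disjoint generators of $\scr{A}$. So we can choose $b(\alpha)$ with $R_\alpha^{1-b(\alpha)}\notin p$. In the end $\delta_b^{-1}[\{\alpha\}]=R_\alpha^{1-b(\alpha)}\notin p$ for all $\alpha$.

\emph{Second, if $p,q\in K\setminus\{b\}$ and $p_b=q_b$ contains no singleton, then $p=q$.} Consider a generator $\delta_{b'}^{-1}[E]$ with $b'\neq b$, and put $\gamma=\delta_b(b')$. The set $S=\{b\}\cup\delta_b^{-1}[\{\gamma\}]$ belongs to neither $p$ nor $q$. For $x\notin S$ we have $\delta_{b'}(x)=\min\{\delta_b(x),\gamma\}$. So, outside $S$, our generator coincides with $\delta_b^{-1}[E']$, where $E'=\{\alpha:\min\{\alpha,\gamma\}\in E\}\in\Sigma$. Hence $p$ and $q$ agree on all generators, and $p=q$.

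These two facts give $|K\setminus D|\leq|D|\cdot 2^{|\Sigma|}=2^\cont$, which proves (a).

For (b), take $b$ as in the first fact. For each $n$, either $E_n$ or its complement belongs to $p_b$, and the sets so selected have at most one point in common. As $p_b$ contains no singleton, it has countably many members with empty intersection. Their preimages under $\delta_b$ determine countably many clopen neighborhoods of $p$ whose intersection misses $D$. Let $C$ be the complement of this intersection.

For (c), let $p$ be an accumulation point of the given sequence. Then $p\notin D$, and we take $b$ as in the first fact. Discard the terms equal to $p$ or $b$. By continuity and the second fact, $p_b$ lies in the closure of the set of images of the remaining terms, but not in that set. So the set of images is infinite, and infinitely many of its points have pairwise disjoint clopen neighborhoods. This gives a subsequence $(p_n)$ and pairwise disjoint sets $G_n\in\Sigma$ with $\delta_b^{-1}[G_n]\in p_n$. For $M\sse\omega$, the set $\delta_b^{-1}\left[\bigcup_{n\in M}G_n\right]$ is in $\scr{A}$, and it belongs to $p_n$ exactly when $n\in M$. So $(p_n)$ is separated.
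\end{proof}

Fix such a compactification $K$. The next lemma is proved by a Bernstein-type recursion, in the manner of Nov\'ak~\cite{Nov53} and Przymusi\'nski~\cite{Prz78}.

\begin{lemma}\label{bernstein}
There are sets $L_{i,k}$, for $i,k<\omega$, such that $D\sse L_{i,k}\sse K$ and
\begin{itemize}
\item[(a)] $L_{i,k}\cap L_{i,k'}=D$ whenever $k\neq k'$;
\item[(b)] if $I\sse\omega$ is finite and $s:I\to\omega$, then every family of open subsets of $K^I$ that covers $L_s=\prod_{i\in I}L_{i,s(i)}$ has a countable subfamily that covers $D^I$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a sequence in $K^I$ \emph{wide} if each of its coordinate sequences is separated. By Lemma~\ref{compactification}(a), we can list in type $2^\cont$ all pairs $(s,(y_n))$ such that $s:I\to\omega$ for a non-empty finite $I\sse\omega$ and $(y_n)$ is wide in $K^I$.

Begin with $L_{i,k}=D$ for all $i$ and $k$, and treat these pairs in turn. When we reach $(s,(y_n))$, fewer than $2^\cont$ points of $K\setminus D$ have been used. Each map $u\mapsto\lim_uy_n(i)$ is one-to-one from $\omega^*$ to $K\setminus D$, and $|\omega^*|=2^\cont$. So there is $u\in\omega^*$ such that no coordinate of $y=\lim_uy_n$ has been used. Add $y(i)$ to $L_{i,s(i)}$ for each $i\in I$. For a fixed $i$, each stage adds at most one new point to the sets $L_{i,k}$, and adds it to only one of them. So (a) holds. Moreover, $L_s$ meets the closure of every wide sequence in $K^I$.

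We prove (b) by induction on $|I|$, the case $I=\es$ being trivial. Let $\scr{W}$ be a family of open sets covering $L_s$, and put $H=K^I\setminus\bigcup\scr{W}$. Consider subsets of $H$ in which any two points differ in every coordinate. By Lemma~\ref{compactification}(c), applied $|I|$ times, an infinite set of this kind would contain a wide sequence. This is impossible, because $H$ is closed and misses $L_s$. So a maximal set of this kind is finite. If $R\sse K$ is the finite set of all coordinates of its members, then every point of $H$ has a coordinate in $R$.

By Lemma~\ref{compactification}(b), and because the points of $D$ are isolated, there is a $\sigma$-compact set $C$ with $D\setminus R\sse C\sse K\setminus R$. The $\sigma$-compact set $C^I$ misses $H$, so countably many members of $\scr{W}$ cover it. The remaining points of $D^I$ lie in finitely many slices $\{y\in D^I:y(i)=d\}$, with $i\in I$ and $d\in R\cap D$. Each slice is covered by countably many members of $\scr{W}$, by the inductive hypothesis applied to $s\rest(I\setminus\{i\})$.
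\end{proof}

\begin{theorem}\label{large}
There is a zero-dimensional weakly Lindel\"of space of cardinality $2^\cont$ with a zero-set diagonal.
\end{theorem}

\begin{proof}
For $s\in\omega^{<\omega}$, let $L_s\sse K^{|s|}$ be as in Lemma~\ref{bernstein}. Put
$$X_s=\{s\}\times L_s,\qquad X=\bigcup_sX_s,\qquad C_s=\bigcup_{t\supseteq s}X_t.$$
Then $|X|=2^\cont$. Choose maps $\ell:X\to D$ and $u:X\to\omega^*$ that are one-to-one on each $X_s$.

Let $x=(s,y)\in X$ and $n=|s|$. For a clopen set $V\sse K^n$ containing $y$ and for $E\in u(x)$, let $N(x,V,E)$ consist of $x$ and all $(t,w)\in X$ such that
\begin{equation}\label{nbhd}
t\supsetneq s,\qquad t(n)\in E,\qquad w\rest n\in V,\qquad w(n)=\ell(x).
\end{equation}
These sets are the basic neighborhoods of $x$.

Since $\ell(x)$ is isolated in $K$, the conditions on $w$ in~\eqref{nbhd} are clopen. So each point $(t,w)$ with $t\supsetneq s$ has a basic neighborhood that is contained in $N(x,V,E)$ or disjoint from it. In particular, we have defined a topology in which the basic neighborhoods are open. The basic neighborhoods of any other point of $X_s$ miss $N(x,V,E)$, as $\ell$ is one-to-one on $X_s$. A point $(t,w)\notin C_s$ has a neighborhood missing $C_s$. Indeed, any basic one will do if $t$ and $s$ are incomparable, and if $t\subsetneq s$ we omit $s(|t|)$ from the member of $u(t,w)$ that is used. Thus $N(x,V,E)$ and $C_s$ are clopen. As $u(x)$ is free, the neighborhoods of $x$ intersect in $\{x\}$. So $X$ is zero-dimensional and Hausdorff.

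We show that $X$ is weakly Lindel\"of. Given an open cover, choose for each $x\in X$ a set $N_x=N(x,V_x,E_x)$ contained in one of its members. For each $s$, the sets $V_x$ with $x\in X_s$ cover $L_s$. By Lemma~\ref{bernstein}(b), there is a countable set $S_s\sse X_s$ such that $\{V_x:x\in S_s\}$ covers $D^{|s|}$. It suffices to prove that the union of the sets $N_x$, for $x\in\bigcup_sS_s$, is dense.

Consider a basic set $N(x_0,V_0,E_0)$ with $x_0\in X_{s_0}$. Choose $k\in E_0$ and $d\in V_0\cap D^{|s_0|}$, and put $s=s_0\cat k$ and $e=d\cat\ell(x_0)\in D^{|s|}$. Take $x\in S_s$ with $e\in V_x$, and take $k'\in E_x$. Then $(s\cat k',e\cat\ell(x))$ is a point of $X$ that lies in both $N(x_0,V_0,E_0)$ and $N_x$, as required.

It remains to show that $\Delta_X$ is a zero-set. Fix $s$ and put $n=|s|$. Define $\rho:C_s\to\omega\cup\{\infty\}$ and $\lambda:C_s\to K$ by
$$(\rho(x),\lambda(x))=\begin{cases}(\infty,\ell(x))&\text{if }x\in X_s,\\ (t(n),w(n))&\text{if }x=(t,w)\text{ and }t\supsetneq s.\end{cases}$$
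The map $\lambda$ is continuous; at a point of $X_s$ it is constant on every basic neighborhood. The map $\rho$ is constant near each point where it is finite. For $x\in X_s$, its finite values on $N(x,V,E)$ lie in $E$. Put
$$W_s=\{(x,x')\in C_s^2:\lambda(x)=\lambda(x')\ \text{ or }\ \rho(x)=\rho(x')<\infty\}.$$
We claim that $W_s$ is clopen. Let $(x,x')\in C_s^2$.

If $\rho(x)=\rho(x')<\infty$, then the same holds on a neighborhood of $(x,x')$, and this neighborhood lies in $W_s$. Assume from now on that this case does not occur.

Suppose that $\lambda(x)=\lambda(x')$. We show that the common value is in $D$. This is clear if one of the points is in $X_s$. Otherwise $\rho(x)$ and $\rho(x')$ are finite and distinct, and the value lies in $L_{n,\rho(x)}\cap L_{n,\rho(x')}=D$. Since the points of $D$ are isolated, $\lambda$ is constant near $x$ and near $x'$. So a neighborhood of $(x,x')$ lies in $W_s$.

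Suppose that $\lambda(x)\neq\lambda(x')$. Then $x$ and $x'$ have neighborhoods on which $\lambda$ takes disjoint sets of values. They also have neighborhoods on which $\rho$ takes no common finite value. This is clear if $\rho(x)$ and $\rho(x')$ are both finite. If just one of them is finite, we omit it from the ultrafilter set used at the other point. If both points are in $X_s$, then $u(x)\neq u(x')$, and we use disjoint members of these ultrafilters. So a neighborhood of $(x,x')$ misses $W_s$. This proves the claim.

Hence $W_s'=W_s\cup(X\setminus C_s)^2$ is a clopen subset of $X^2$ containing $\Delta_X$. Let $x\in X_s$ and $x'\in X_t$ be distinct. If $s=t$, then $(x,x')\notin W_s'$, because $\ell(x)\neq\ell(x')$. If $s\neq t$, we may assume that $t$ does not extend $s$. Then $x\in C_s$ and $x'\notin C_s$, and again $(x,x')\notin W_s'$. Therefore $\Delta_X=\bigcap_sW_s'$ is a countable intersection of clopen sets, and so is a zero-set.
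\end{proof}

Together with Gotchev's theorem, this determines the exact bound for both diagonal conditions.

\begin{corollary}
The largest cardinality of a weakly Lindel\"of space with a zero-set diagonal is $2^\cont$, and the same is true for regular $G_\delta$-diagonals.
\end{corollary}

Xuan~\cite{Xua20} proved that a first countable space with a zero-set diagonal has cardinality at most $\cont$ if all its discrete families of non-empty open sets are countable. Regular weakly Lindel\"of spaces have the latter property, so Theorem~\ref{large} shows that first countability is needed there.

By Lemma~\ref{boxes}, a weakly Lindel\"of space with a zero-set diagonal has countable Hausdorff pseudocharacter, as does every space with a rank 2 diagonal. This suggests one more special case of Bella's question.

\begin{question}
Does every weakly Lindel\"of space with a zero-set diagonal have a rank 2 diagonal?
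\end{question}

\end{document}
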